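\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\def\<{\langle}\def\>{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\gm}{\mathfrak{g}}
\newcommand{\les}{\lesssim}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\title[Blow up for arbitrary compactly supported data]{Blow up for semilinear wave equations with mixed nonlinearities and arbitrary compactly supported data on asymptotically Euclidean manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
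\begin{abstract}
We study the wave equation with nonlinearity $c_1|u_t|^p+c_2|u|^q$ and integrable time dependent damping on long range asymptotically Euclidean manifolds, with no symmetry or non-trapping assumption. In the Glassey range, the Strauss range (both with the critical powers) and the range of the combined effect, we prove that every nontrivial classical solution with compactly supported data blows up, whatever the size and sign of the data. We also obtain the Euclidean upper bounds of the lifespan for sign-changing data. This removes from a theorem of Liu and Wang the hypothesis on generalized eigenfunctions, the structural assumption on the metric and the positivity of the data.
\end{abstract}
\maketitle

\section{Introduction}

Throughout the paper, $n\ge2$ and $\gm=g_{jk}(x)dx^jdx^k$ is a smooth Riemannian metric on $\R^n$ such that, for some $\rho>0$,
\begin{equation}\label{ae}
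|\pa^\alpha(g_{jk}-\delta_{jk})|\les\<x\>^{-\rho-|\alpha|},\qquad|\alpha|\le2 .
\end{equation}
We may assume $\rho<1/2$. Trapped geodesics are allowed. We consider
\begin{equation}\label{nlw}
\begin{cases}
Pu:=\pa_t^2u-\Delta_\gm u+b(t)u_t=c_1|u_t|^p+c_2|u|^q=:N,\\
u(0)=\ep u_0,\quad u_t(0)=\ep u_1,
\end{cases}
\end{equation}
where $p,q>1$, $c_1,c_2\ge0$, $b\in L^1(\R_+)$, and $u_0,u_1\in C_0^\infty(\R^n)$ are real valued.

Put $m(t)=\exp\int_0^tb$. Let $d(x,y)$ be the Riemannian distance and $d(x)=d(0,x)$. A \emph{weak solution} on $[0,T_\ep)$ is a function $u\in C^1([0,T_\ep);\mathcal D'(\R^n))$ with the given data such that $u,N\in L^1_{loc}([0,T_\ep)\times\R^n)$, the equation $\pa_t(mu_t)-m\Delta_\gm u=mN$ holds in distributions, and
\begin{equation}\label{fsp}
\supp u\subset\Gamma:=\{(t,x):t\ge0,\ d(x)\le t+R\}
\end{equation}
for a fixed $R$. For classical solutions, \eqref{fsp} follows from the finite speed of propagation.

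We first recall what is known for the Euclidean metric and $b=0$. Let $p_G=1+\frac2{n-1}$ be the Glassey exponent, and let the Strauss exponent $p_S$ be the positive root of $(n-1)q^2-(n+1)q-2=0$. For suitable nonnegative data there are three mechanisms of blow up. If $c_1>0$, then by Zhou \cite{Z01},
\begin{equation}\label{G}
T_\ep\le\begin{cases}C_0\ep^{-\frac{2(p-1)}{2-(n-1)(p-1)}},&1<p<p_G,\\ \exp(C_0\ep^{-(p-1)}),&p=p_G.\end{cases}
\end{equation}
If $c_2>0$, then (see \cite{J79,Si,YZ,Z07,ISW} and their references)
\begin{equation}\label{S}
T_\ep\le\begin{cases}C_0\ep^{-\frac{2q(q-1)}{2+(n+1)q-(n-1)q^2}},&1<q<p_S,\\ \exp(C_0\ep^{-q(q-1)}),&q=p_S.\end{cases}
\end{equation}
If $c_1c_2>0$, there is the combined effect found by Han-Zhou \cite{HZ}:
\begin{equation}\label{Z}
T_\ep\le C_0\ep^{-\frac{2p(q-1)}{2q+2-(n-1)p(q-1)}}\qquad\text{when }(q-1)((n-1)p-2)<4 .
\end{equation}
For $n=2,3$, small solutions are global outside these three ranges, by Hidano-Wang-Yokoyama \cite{HWY}. For nonnegative integrable damping, see Lai-Takamura \cite{LT}.

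Much less is known without a sign condition on the data. On $\R^3$, John proved that every nontrivial solution with compactly supported data blows up, for the nonlinearities $|u|^q$ with $q<1+\sqrt2$ \cite{J79} and $u_t^2$ \cite{J81}. See also Lindblad \cite{Li} for the lifespan, and \cite{BSY} for the role of the compact support. These arguments depend on the explicit positive fundamental solution.

For curved metrics, Wakasa-Yordanov \cite{WY} treated $q=p_S$ for exponentially small perturbations of the Euclidean metric, and Liu-Wang \cite{LW1} treated $q\le p_S$ for such perturbations of a radial long range metric $K(r)^2dr^2+r^2d\omega^2$. The work closest to ours is Liu-Wang \cite[Theorem 1.1]{LW}. There $\gm$ is a short range perturbation of such a radial metric, the data are nonnegative, and it is assumed that $\Delta_\gm\phi=\la^2\phi$ has, for some $\la>0$, a nontrivial solution with
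\begin{equation}\tag{H}\label{H}
0\le\phi\les\<\la r\>^{-\frac{n-1}2}e^{\la\int_0^rK}.
\end{equation}
They obtain \eqref{G}, \eqref{Z} and the subcritical case of \eqref{S}. For $q=p_S$ they require a version of \eqref{H} which is uniform in $\la$.

Our first result needs none of these assumptions.

\begin{thm}\label{thm1}
Assume \eqref{ae} and $b\in L^1(\R_+)$, and let $(u_0,u_1)\ne(0,0)$. There exist $t_1\ge0$ and $\kappa,C_0>0$, with $t_1=0$ if $\int u_1dv_\gm\ge0$, with the following property. Let $0<\ep\le1$, and let $u$ be a weak solution of \eqref{nlw} on $[0,T_\ep)$, $T_\ep>t_1$, with
\begin{equation}\label{small}
\int_0^{t_1}\!\!\int N\,dv_\gm dt\le\kappa\ep .
\end{equation}
Then $T_\ep$ satisfies
\begin{enumerate}
\item \eqref{G}, if $c_1>0$ and $p\le p_G$;
\item \eqref{Z}, if $c_1c_2>0$ and $(q-1)((n-1)p-2)<4$;
\item \eqref{S}, if $c_2>0$ and $q\le p_S$;
\item $T_\ep\le C_0\ep^{-\frac{q-1}{3-q}}$, if $c_2>0$, $n=2$, $q<2$ and $\int u_1dv_\gm>0$.
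\end{enumerate}
\end{thm}

\begin{rem}
The metrics and solutions of \cite{LW} satisfy \eqref{ae} and \eqref{fsp}, because $d(x)\le\int_0^rK+C$ for them. Condition \eqref{small} is void when $\int u_1dv_\gm\ge0$. Thus Theorem \ref{thm1} contains \cite[Theorem 1.1]{LW}. Lemma \ref{lem-phi} below also shows that \eqref{H} and its uniform version always hold.
\end{rem}

\begin{rem}
When $\int u_1dv_\gm<0$, \eqref{small} concerns only a fixed time interval. It holds for small $\ep$ if $u,u_t$ are bounded there uniformly in $\ep$, since the energy inequality then makes the left side $O(\ep^{\min(p,q,2)})$. It also holds for small $\ep$ for the solutions constructed in \cite[Section 2]{LW}, for which the left side is $O(\ep^{\min(p,q)})$. We prove no new lower bounds; see \cite{SW,LW} for curved settings in which \eqref{G} is sharp.
\end{rem}

Our second result extends John's theorems to all these manifolds, all dimensions and all three ranges. It needs neither smallness nor \eqref{small}.

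\begin{thm}\label{thm2}
Assume \eqref{ae} and $b\in L^1(\R_+)$, and let $c_1,c_2,p,q$ be as in {\rm(1)}, {\rm(2)} or {\rm(3)} above. Then every global weak solution of \eqref{nlw} vanishes for large $t$. If moreover $c_1u_t,c_2u\in L^\infty_{loc}([0,\infty)\times\R^n)$, then $u\equiv0$. In particular, there is no nontrivial global classical solution.
\end{thm}

\begin{rem}
By \cite{HWY}, for $c_1c_2>0$ the range of powers cannot be enlarged on $\R^2$ or $\R^3$. Theorem \ref{thm1} and the first assertion of Theorem \ref{thm2} hold, with the same proofs, if we only assume $Pu=N\ge c_1|u_t|^p+c_2|u|^q$. For this inequality, \eqref{small} cannot be dropped and extinction does occur. Indeed, let $\sigma=(1-t)^2-|x|^2$, and let $u=\ep e^{-1/\sigma}$ for $|x|<1-t$ and $u=0$ elsewhere. Then $\Box u\ge\max(|u_t|,|u|)$ for $t\ge0$, so $u$ solves the inequality for small $\ep$. We do not know whether unbounded weak solutions of the equation itself can behave in this way.
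\end{rem}

Let us describe the proofs. For Theorem \ref{thm1}, we construct a solution of $P\Psi=0$ which has positive pairing with the data and is positive on $\Gamma$ after a fixed time. A theorem of Rellich type gives a solution, in general sign-changing, which detects the data. A positive solution of much lower frequency dominates it for large $t$, at a bounded cost at $t=0$.

For Theorem \ref{thm2}, the same idea shows that a global solution does not radiate, and is therefore the advanced potential of $N$. A comparison with Euclidean waves at large scales shows that $N$ decays faster than any power. Finally, a heat kernel version of \'Asgeirsson's mean value theorem \cite{As} shows that a nonnegative source with these properties has compact support.

The test functions are constructed in Section \ref{s2}. Theorem \ref{thm1} is proved in Sections \ref{s3} and \ref{s4}, and Theorem \ref{thm2} in Section \ref{s5}.

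Concerning notation, we usually omit the measures $dv_\gm$ and $dt$. We write $A\simeq B$ if $A\les B\les A$, $q'$ for the conjugate exponent, $B_r$ for the Euclidean ball, and $d\omega$ for the normalized measure on $\mathbb S^{n-1}$.

\section{Test functions}\label{s2}

For a solution $\psi\in C^1_tC^\infty_x$ of $P\psi=0$, set
\[
\ell(\psi)=\int\big(u_1\psi(0)-u_0\psi_t(0)\big),\qquad Q[\psi](t)=m(t)\int(u_t\psi-u\psi_t),
\]
where the last integral is a distributional pairing. By \eqref{nlw} and \eqref{fsp},
\begin{equation}\label{Q}
Q[\psi](t)=\ep\ell(\psi)+\int_0^t\!\!\int mN\psi .
\end{equation}
All our time cutoffs are smooth functions of $\int_0^tm^{-1}$. In this way we get a nondecreasing $\chi_T$, equal to $0$ for $t\le T$ and to $1$ for $t\ge2T$, such that $\theta=\chi_T'$ satisfies $\theta\les T^{-1}$ and $|(m\theta)'|\les T^{-2}$. Integration by parts gives
\begin{equation}\label{avg}
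\int\theta\,Q[\psi]\,dt=-\iint u\big((m\theta)'\psi+2m\theta\psi_t\big)=\iint\big(2m\theta u_t+(m\theta)'u\big)\psi .
\end{equation}

\subsection{A distance function}
For a large $s_0$, let $s(x)=s_0+d(x,B_{s_0})$. Clearly $s=d+O(1)$ and $s\simeq\<x\>$.

\begin{lem}\label{lem-s}
On $\{|x|\ge s_0\}$ the function $s$ is smooth, $|\nabla s|=1$, and
\begin{equation}\label{hess}
\nabla^2s=s^{-1}(\gm-ds^2)+O(s^{-1-\rho}),\qquad\Delta_\gm s=\frac{n-1}s+O(s^{-1-\rho}).
\end{equation}
Its level surfaces $\Sigma_s$ have area $\simeq s^{n-1}$.
\end{lem}

\begin{proof}
With $r=|x|$, \eqref{ae} gives $\nabla^2(r^2/2)=\gm+O(r^{-\rho})$, and the curvature is $O(r^{-2-\rho})$. Parametrize the outward normal geodesics from $\pa B_{s_0}$ by arc length $s\ge s_0$. Along them $(r^2)'\ge s$, so $r$ increases and $r\simeq s$. Write the shape operator in a parallel frame as $s^{-1}I+E$. The Riccati equation becomes
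\[
(s^2E)'=-s^2E^2+O(s^{-\rho}),\qquad E(s_0)=O(s_0^{-1-\rho}).
\]
For large $s_0$, a continuity argument gives $E=O(s^{-1-\rho})$ for all $s\ge s_0$. Hence there are no focal points, and the normal exponential map is a proper local diffeomorphism into $\{r\ge s_0\}$, that is, a covering. Boundary points have one preimage, so it is a diffeomorphism. By the Gauss lemma, the parameter $s$ is the function $s(x)$. This gives \eqref{hess}, and integrating $\Delta_\gm s$ gives the area.
\end{proof}

\subsection{Elliptic equation $\Delta_\gm\phi=\la^2\phi$}
Let $\Phi(r)=\int e^{r\omega_1}d\omega$, as in \cite{YZ}. Then $\Phi''+\frac{n-1}r\Phi'=\Phi$ and
\[
1\le\Phi\le e^r,\qquad\Phi\simeq\<r\>^{-\frac{n-1}2}e^r,\qquad0\le\Phi'\le\min(1,r)\Phi .
\]
We use barriers and exhaustion, as Ikeda-Tu-Wang \cite{ITW} do for lower order terms on Euclidean space, and a compactness iteration in the manner of \cite{AL}.

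\begin{lem}\label{lem-phi}
There is $\la_0\in(0,1)$ such that for $0<\la\le\la_0$ the equation $\Delta_\gm\phi=\la^2\phi$ has an entire solution $\phi_\la$ with $\phi_\la(0)=1$ and, uniformly on $\R^n$,
\begin{equation}\label{phi}
\phi_\la=(1+O(\la^\rho))\Phi(\la s)\simeq\Phi(\la s).
\end{equation}
For each $\beta\in(0,1)$ we also have $|\phi_\la-1|\les(\la s)^\beta$ where $\la s\le1$.
\end{lem}

\begin{proof}
Let $h\le0$ solve $\Delta_\gm h=1$ in $B_{s_0}$ with zero boundary values. Let $C_1$ exceed its normal derivative and the constants in \eqref{hess}. Solve
\[
y_\pm''+\Big(\frac{n-1}s\pm\frac{C_1}{s^{1+\rho}}\Big)y_\pm'=\la^2y_\pm,\quad y_\pm(s_0)=1,\quad y_+'(s_0)=0,\quad y_-'(s_0)=C_1\la^2 .
\]
Both functions increase. So $y_+(s)$, continued by $1$ in $B_{s_0}$, is a weak supersolution, and $y_-(s)$, continued by $1+\la^2h$, is a weak subsolution.

Write $y_\pm=\Phi(\la s)z$ and $Z=s^{n-1}\Phi(\la s)^2z'$. Then $z(s_0)-1$ and $Z(s_0)$ are $O(\la^2)$, and
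\[
|Z'|\le C_1s^{-1-\rho}\big(|Z|+\la s^{n-1}(\Phi\Phi')(\la s)|z|\big).
\]
As long as $|z|\le2$, Gronwall's inequality gives
\[
|Z|\les\la^2+\int_{s_0}^s\la\sigma^{n-2-\rho}(\Phi\Phi')(\la\sigma)d\sigma\les\min(1,\la s)^2s^{n-2-\rho}\Phi(\la s)^2 .
\]
Thus $|z'|\les\min(1,\la s)^2s^{-1-\rho}$, and $z=1+O(\la^\rho)$ for all $s$ when $\la$ is small. By the maximum principle, the solution in $\{s<\sigma\}$ with boundary value $\Phi(\la\sigma)$ satisfies \eqref{phi}. Let $\sigma\to\infty$ along a subsequence, and divide by the value at $0$.

For the last assertion, we claim that there are $\delta\in(0,1)$ and $r_*$ such that $\osc_{B_{\delta r}}f\le\delta^\beta\osc_{B_r}f$ whenever $r\ge r_*$ and $\Delta_\gm f=0$ in $B_r$. Indeed, rescale to $B_1$ and normalize the oscillation. By the De Giorgi--Nash estimate, such functions converge locally uniformly along subsequences as $r\to\infty$. The limits are harmonic for the Euclidean metric, so their oscillation on $B_\delta$ is at most $C\delta$. It suffices to take $C\delta<\delta^\beta$.

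For $r\le1/\la$, the function $\phi_\la$ differs on $B_r$ from a $\gm$-harmonic function by $O(\la^2r^2)$. Hence
\[
\osc_{B_{\delta r}}\phi_\la\le\delta^\beta\osc_{B_r}\phi_\la+C(\la r)^2,\qquad r_*\le r\le1/\la .
\]
Iteration from $r=1/\la$ gives $\osc_{B_r}\phi_\la\les(\la\<r\>)^\beta$.
\end{proof}

\subsection{Positive test functions $\psi_\la$}
\begin{lem}\label{lem-time}
For $\la>0$, the equation $\varphi''+b\varphi'=\la^2\varphi$ has a solution $\varphi_\la$ with $\varphi_\la(0)=1$, $\varphi_\la\simeq e^{-\la t}$ and $-\varphi_\la'\simeq\la\varphi_\la$, uniformly in $\la$. Moreover $e^{\la t}\varphi_\la\to1$ uniformly in $t$ as $\la\to0$.
\end{lem}

\begin{proof}
With $\varphi=\exp(-\la\int_0^te^y)$, the equation reads $y'=2\la\sinh y-b$, which implies $|y|'\ge2\la\sinh|y|-|b|$. Solve backwards from $y(T)=0$ and let $T\to\infty$ along a subsequence. We get a solution with
\[
|y(t)|+2\la\int_t^\infty\sinh|y|\le\int_t^\infty|b| .
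\]
Since $|e^y-1|\le2\sinh|y|$, we have $\la\int_0^\infty|e^y-1|\le C\la T+\int_T^\infty|b|$ for every $T\ge0$. All the assertions follow.
\end{proof}

Set $\psi_\la=\varphi_\la\phi_\la$, so that $P\psi_\la=0$ and $|\pa_t\psi_\la|\simeq\la\psi_\la$. On $\Gamma$ we have $t-s\ge-C$. So, uniformly on $\Gamma$, for any $\beta\in(0,1)$,
\begin{gather}
e^{-\la t}\les\psi_\la\simeq\<\la s\>^{-\frac{n-1}2}e^{-\la(t-s)}\les\<\la t\>^{-\frac{n-1}2}e^{-\la(t-s)/2},\label{psi1}\\
|\psi_\la-1|\les(\la\<t\>)^\beta,\qquad\psi_\la\le1+o(1)\quad(\la\to0).\label{psi2}
\end{gather}
Also $\ell(\psi_\la)=\ell(1)+O(\la^\beta)$, where $\ell(1)=\int u_1$. For fixed $\la$ and $r\ge1$, \eqref{psi1} and Lemma \ref{lem-s} give
\begin{equation}\label{psi3}
\int_{d(x)\le t+R}\psi_\la^r\les\<t\>^{(n-1)(1-r/2)} .
\end{equation}
Finally, fix $\mu\in(0,\la_0]$. Treating $s\ge t/2$ and $s\le t/2$ separately, we get
\begin{equation}\label{dom}
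\psi_\mu\le C_\mu\big(\la+\<t\>^{-1}\big)^{\frac{n-1}2}\psi_\la\quad\text{on }\Gamma,\qquad0<\la\le\mu/2 .
\end{equation}

\subsection{A test function adapted to the data}
The proof of the next lemma is a negative energy version of Kato's argument \cite{Ka}, with a weight of the type used in \cite{Da}.

\begin{lem}\label{lem-rel}
Let $0<\la\le\la_0$ and $f\in C_0^\infty$. If $w=(\la^2-\Delta_\gm)^{-1}f\in L^2$ does not have compact support, then $\Delta_\gm\phi=\la^2\phi$ has an entire solution with $|\phi|\les\phi_\la$ and $\int f\phi>0$.
\end{lem}

\begin{proof}
Constants may depend on $\la$. By \eqref{hess}, $s^{-\frac{n-1}2}e^{-\la s}(1-s^{-\rho/2})$ is a supersolution for large $s$. The maximum principle and interior estimates give
\begin{equation}\label{wup}
|w|+|\nabla w|\les s^{-\frac{n-1}2}e^{-\la s}.
\end{equation}
We claim that
\begin{equation}\label{wlow}
\limsup_{s\to\infty}e^{2\la s}\int_{\Sigma_s}w^2dA>0 .
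\end{equation}
Let $k=1+\rho/2$ and $\tau\ge1$, and put
\[
V=\tau s^{-k}(1-s^{-\rho/2}),\qquad F'=\sqrt{\la^2+V},\qquad z=s^{\frac{n-1}2}e^{F(s)}w .
\]
In geodesic coordinates, uniformly in $\tau$,
\[
z_{ss}+\Delta_\Sigma z+Vz=2F'z_s+F''z+O\big(s^{-1-\rho}(|z_s|+F'|z|)\big).
\]
Let $\|\cdot\|$ be the norm of $L^2(\Sigma_s,s^{1-n}dA)$. The logarithmic derivative of this measure in $s$ is $O(s^{-1-\rho})$. For
\[
Y(s)=s^k\big(\|z_s\|^2-\|\nabla_\Sigma z\|^2+V\|z\|^2\big)
\]
we obtain from \eqref{hess}
\begin{align*}
s^{-k}Y'\ge{}&(4F'-Cs^{-1-\rho})\|z_s\|^2+\frac{2-k-Cs^{-\rho}}s\|\nabla_\Sigma z\|^2\\
&+\Big(\frac\rho2\tau s^{-2-\rho}-Cs^{-1-\rho}V\Big)\|z\|^2-C\big(|F''|+s^{-1-\rho}F'\big)\|z\|\|z_s\| .
\end{align*}
For large $s$ we have $(F'')^2/F'\les s^{-2}V$ and $F'\les\tau$. So the last term is at most $F'\|z_s\|^2+C\tau s^{-2-2\rho}\|z\|^2$ in size. Hence there is $s_1$, independent of $\tau$, such that
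\[
Y'\ge2\la s^k\|z_s\|^2\ge2\la(Y-\tau\|z\|^2),\qquad s\ge s_1 .
\]
Choose $s_2>s_1$ with $w\not\equiv0$ on $\Sigma_{s_2}$, and fix $\tau$ so large that $Y(s_2)>0$. Then $Y\ge Y(s_2)$ for $s\ge s_2$. Since $V$ is integrable, $F=\la s+O(1)$. If \eqref{wlow} failed, then $\|z\|\to0$, and $Y$ would grow exponentially. But $Y\les s^k$ by \eqref{wup}. This proves \eqref{wlow}.

For large $\sigma$, let $\phi^\sigma$ solve $\Delta_\gm\phi=\la^2\phi$ in $\{s<\sigma\}$ with boundary value $e^{2\la\sigma}w$. By \eqref{wup}, \eqref{phi} and the maximum principle, $|\phi^\sigma|\les\phi_\la$. As $\int_{\Sigma_\sigma}\phi^\sigma\phi^\sigma_s\,dA\ge0$, Green's formula gives
\[
\int f\phi^\sigma=\int_{\Sigma_\sigma}(w\phi^\sigma_s-\phi^\sigma w_s)dA\ge e^{2\la\sigma}\int_{s>\sigma}(|\nabla w|^2+\la^2w^2)\ge\la e^{2\la\sigma}\int_{\Sigma_\sigma}w^2dA .
\]
In the last step we applied the divergence theorem to $w^2\nabla s$ and used $\Delta_\gm s\ge0$. By \eqref{wlow}, a subsequence of $\phi^\sigma$ converges to the desired $\phi$.
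\end{proof}

\begin{lem}\label{lem-det}
If $(u_0,u_1)\ne(0,0)$, there are $\mu\in(0,\la_0]$ and an entire solution of $\Delta_\gm\phi=\mu^2\phi$ with $|\phi|\les\phi_\mu$ and $\ell(\varphi_\mu\phi)>0$.
\end{lem}

\begin{proof}
We have $\ell(\varphi_\la\phi)=\int(u_1+\nu_\la u_0)\phi$, where $\nu_\la=-\varphi_\la'(0)\simeq\la$. If the lemma fails, then by Lemma \ref{lem-rel}, $w_\la=(\la^2-\Delta_\gm)^{-1}(u_1+\nu_\la u_0)$ has compact support for every $\la\le\la_0$. Let $B_r$ contain the support of the data. By unique continuation, $w_\la=0$ outside $B_r$. So in the formula for $w_\la$ we may replace $\Delta_\gm$ by its Dirichlet realization $\Delta_0$ on $B_{r+1}$.

For $\zeta\in C_0^\infty(B_{r+1}\setminus\overline{B_r})$, the functions $A_i(z)=\int\zeta(z-\Delta_0)^{-1}u_i$ are meromorphic on $\mathbb C$, and $A_1(\la^2)+\nu_\la A_0(\la^2)=0$. As $\la\to0$, $\nu_\la$ is not comparable to an even power of $\la$. Hence $A_0\equiv A_1\equiv0$. Taking residues, we see that the projections of $u_0,u_1$ on each eigenspace of $\Delta_0$ vanish on the annulus. By unique continuation they vanish identically, so $u_0=u_1=0$.
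\end{proof}

We call a solution of $P\Psi=0$ \emph{admissible after $t_1$} if, for some $\la\in(0,\la_0]$,
\begin{equation}\label{adm}
|\Psi|+|\Psi_t|\les\psi_\la\ \text{ on }\Gamma,\qquad\Psi\gtrsim\psi_\la\ \text{ on }\Gamma\cap\{t\ge t_1\}.
\end{equation}

\begin{prop}\label{prop-test}
If $(u_0,u_1)\ne(0,0)$, there is $\Psi$, admissible after some $t_1\ge0$, with $\ell(\Psi)\ge1$. If $\int u_1\ge0$, we can take $t_1=0$.
\end{prop}

\begin{proof}
Multiply the function in Lemma \ref{lem-det} by a constant, so that $\ell(\varphi_\mu\phi)\ge2+2\sup_\la|\ell(\psi_\la)|$. By \eqref{dom}, we have $|\varphi_\mu\phi|\le\psi_\la$ on $\Gamma\cap\{t\ge t_1\}$ if $\la$ is small and $t_1$ is large. Then $\Psi=2\psi_\la+\varphi_\mu\phi$ is admissible after $t_1$, and $\ell(\Psi)\ge2$.

Suppose $\ell(1)\ge0$, and let $K=1+\sup_{\Gamma\cap\{t\le t_1\}}|\Psi|$. For small $\la'$ we have $\psi_{\la'}\ge1/2$ on that set, and $2K\ell(\psi_{\la'})\ge-1$. Then $\Psi+2K\psi_{\la'}$ has the required properties with $t_1=0$.
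\end{proof}

\section{Finite time blow up of \eqref{nlw} with $c_1>0$}\label{s3}

In this section and the next we prove the following statement.

\begin{prop}\label{prop-bu}
Let $\Psi$ be admissible after $t_1$, and let $\Lambda\ge1$. Suppose that $0<\ep\le1$ and that $u$ is a weak solution with $T_\ep>t_1$,
\[
Q[\Psi](t_1)\ge\ep/\Lambda,\qquad\int_0^{t_1}\!\!\int N\le\Lambda\ep .
\]
Then {\rm(1)--(3)} of Theorem \ref{thm1} hold, with $C_0$ independent of $\ep$ and $u$.
\end{prop}

This gives (1)--(3) of Theorem \ref{thm1}. Indeed, for the function $\Psi$ of Proposition \ref{prop-test} and small $\kappa$, \eqref{Q} and \eqref{small} imply $Q[\Psi](t_1)\ge\ep/2$.

Write $Q=Q[\Psi]$, and fix $\la$ as in \eqref{adm}. By \eqref{Q},
\begin{equation}\label{Qlow}
Q(T)\gtrsim\ep+\int_0^T\!\!\int N\psi_\la,\qquad t_1\le T<T_\ep .
\end{equation}

\subsection{A weighted inequality}
Let $c_1>0$ and $F(t)=\int|u_t|\psi_\la$. Since $u(t)=\ep u_0+\int_0^tu_t$ and $\psi_\la(t)\simeq e^{-\la(t-\tau)}\psi_\la(\tau)$,
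\[
|Q(t)|\les\ep e^{-\la t}+F(t)+\int_0^te^{-\la(t-\tau)}F(\tau)d\tau .
\]
By Jensen's inequality and Fubini's theorem, for every $a\in\R$,
\begin{equation}\label{wt}
\int_0^T|Q|^p\<t\>^adt\les\ep^p+\int_0^TF^p\<t\>^adt .
\end{equation}

\subsection{Proof of \eqref{G}}
Take $a=-(n-1)(p-1)/2\ge-1$. H\"older's inequality and \eqref{psi3} with $r=1$ give $F^p\<t\>^a\les\int|u_t|^p\psi_\la$. By \eqref{wt} and \eqref{Qlow},
\[
I(T):=\ep+\int_{t_1}^TQ^p\<t\>^adt\les Q(T).
\]
Thus $I'\gtrsim\<t\>^aI^p$ and $I(t_1)=\ep$. Integrating, we find $\int_{t_1}^{T_\ep}\<t\>^adt\les\ep^{1-p}$, which is \eqref{G}.

\section{Finite time blow up of \eqref{nlw} with $c_2>0$}\label{s4}

Let $1\le T<T_\ep/4$, and let $\zeta$ be either $(1-\chi_{2T})^{2q'}$ or $(\chi_{T/2}(1-\chi_{2T}))^{2q'}$. Then $|(m\zeta')'|\les T^{-2}\zeta^{1/q}$. By the equation, \eqref{fsp} and Young's inequality,
\[
\ep\ell(1)\zeta(0)+\iint mN\zeta=\iint u(m\zeta')'\le\frac12\iint mN\zeta+CT^{n+1-2q'} .
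\]
The first choice gives $\ep\ell(1)\le CT^{n+1-2q'}$, which proves (4) of Theorem \ref{thm1}. The two choices also give
\begin{equation}\label{up}
\int_0^1\!\!\int N\les1,\qquad\int_T^{2T}\!\!\int N\les T^{n+1-2q'} .
\end{equation}

\subsection{Proof of \eqref{Z}}
By \eqref{psi3} with $r=p'$, we have $F^p\<t\>^{(n-1)(1-p/2)}\les\int|u_t|^p$. Apply \eqref{wt} with $a=k+(n-1)(1-p/2)$, where $k$ is large and fixed, and sum \eqref{up} over dyadic intervals. For $2t_1+1\le T<T_\ep/4$, \eqref{Qlow} gives
\[
\ep^pT^{k+n-(n-1)p/2}\les1+\int_0^T\!\!\int\<t\>^kN\les T^{k+n+1-2q'} .
\]
That is, $T^{\frac{q+1}{q-1}-\frac{(n-1)p}2}\les\ep^{-p}$, which is \eqref{Z}.

\subsection{Proof of \eqref{S}}
Let $t_1+1\le T<T_\ep/4$. By \eqref{Qlow}, \eqref{avg} and \eqref{psi3},
\[
\ep\les T^{-1}\int_T^{2T}\!\!\int|u|\psi_\la\les T^{\frac{n-1}2-\frac nq}\Big(\int_T^{2T}\!\!\int N\Big)^{1/q}.
\]
Together with \eqref{up}, this gives
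\begin{equation}\label{two}
\ep^qT^{n-(n-1)q/2}\les\int_T^{2T}\!\!\int N\les T^{n+1-2q'},
\end{equation}
which proves \eqref{S} for $q<p_S$.

For $q=p_S$, both exponents in \eqref{two} equal $\alpha=\frac{n-1}2-\frac1q>0$. Following the idea of \cite{WY,ISW}, we superpose test functions. Let $\Theta=\sum\la^\alpha\psi_\la$, summed over $\la=2^{-i}\la_0$, $i\ge0$. By \eqref{psi1}, on $\Gamma$,
\[
\Theta\simeq\<t\>^{-\alpha},\qquad|\Theta_t|\les\<t\>^{-\frac{n-1}2}\<t-s\>^{-1/q'} .
\]
Hence, for $T=2^j$ with $j\ge1$,
\[
\big\|T^{-2}\Theta+T^{-1}|\Theta_t|\big\|_{L^{q'}(\Gamma\cap\{T\le t\le2T\})}\les T^{-\alpha/q}j^{1/q'} .
\]
Put $y_j=Q[\Theta](2^j)\ge-C\ep$. Then $y_{j+1}-y_j\simeq T^{-\alpha}\int_T^{2T}\!\int N$. Since $Q[\Theta]$ is nondecreasing, \eqref{two} and \eqref{avg} give
\begin{equation}\label{rec}
\ep^q\les y_{j+1}-y_j\les1,\qquad y_j\le C(y_{j+1}-y_j)^{1/q}j^{1/q'},
\end{equation}
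provided that $t_1+2\le2^j<T_\ep/4$.

Suppose that $2^{2J}<T_\ep/4$ and $J\ge C\ep^{1-q}$, with $C$ large. By \eqref{rec}, $y_J\gtrsim\ep^qJ$, and for $J\le j\le2J$,
\[
0<y_j\les J,\qquad y_{j+1}\ge y_j\big(1+c(y_j/J)^{q-1}\big).
\]
It follows that $y_j^{1-q}-y_{j+1}^{1-q}\gtrsim J^{1-q}$. Summation gives $J^{2-q}\les(\ep^qJ)^{1-q}$, or $J\les\ep^{-q(q-1)}$. This proves \eqref{S}, and completes the proofs of Proposition \ref{prop-bu} and Theorem \ref{thm1}.

\section{Nonexistence of global solutions}\label{s5}

We now prove Theorem \ref{thm2}. Let $u$ be a global weak solution. We absorb $\ep$ into the data, so that $\ep=1$.

\subsection{Integrability and decay of $N$}
By Proposition \ref{prop-bu}, $Q[\Psi](t_1)\le0$ whenever $\Psi$ is admissible after $t_1$. In particular, each $Q[\psi_\mu]$ increases to a limit $Q[\psi_\mu](\infty)\le0$. Suppose that this limit is negative for some $\mu$. Since $Q[\psi_\la]\ge\ell(\psi_\la)\ge-C$, there is $K$ such that $Q[2\psi_\la-K\psi_\mu](t)>0$ for all $\la$ and $t$. By \eqref{dom}, $2\psi_\la-K\psi_\mu$ is admissible after some time if $\la$ is small. This is a contradiction.

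Thus $\iint mN\psi_\la=-\ell(\psi_\la)$ for all $\la\le\la_0$. Let $\la\to0$. Fatou's lemma gives $N\in L^1$, and then dominated convergence gives $\iint mN=-\ell(1)$. So for every $\beta\in(0,1)$,
\begin{equation}\label{zero}
Q[1](\infty)=0,\qquad\iint mN(1-\psi_\la)=O(\la^\beta).
\end{equation}
Put $M(T)=\int_T^\infty\!\int mN$.

\begin{lem}\label{lem-M}
We have $M(T)\les\<T\>^{-\gamma}$ for every $\gamma\in(0,1)$.
\end{lem}

\begin{proof}
Let $\gamma<\beta'<\beta<1$. Interpolating the two bounds in \eqref{psi2}, we have $\psi_\la-1\le o(1)(\la\<t\>)^{\beta'}$ on $\Gamma$. By \eqref{psi1}, there is $a$ such that $\psi_\la\le1/2$ on $\Gamma\cap\{\la t\ge a\}$. With $\la=a/T$ and $T\to\infty$, \eqref{zero} gives
\[
M(T)\le CT^{-\beta}+o(T^{-\beta'})\int_0^T\!\!\int\<t\>^{\beta'}mN\le CT^{-\beta}+o(T^{-\gamma})\sup_{t\le T}\<t\>^\gamma M(t).
\]
Hence the supremum is bounded in $T$.
\end{proof}

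\subsection{Heat kernels and scaling}
Extend $m$ evenly to $\R$ and put $\cT=m^{-1}\pa_tm\pa_t$, so that $P=\cT-\Delta_\gm$. By \emph{rescaling by $L\ge1$} we mean replacing $m(t)$, $g_{jk}(x)$, $u(t,x)$, $N(t,x)$ by $m(Lt)$, $g_{jk}(Lx)$, $u(Lt,Lx)$, $L^2N(Lt,Lx)$. This preserves $Pu=N$ and $\|b\|_{L^1}$, and replaces $R$ by $R/L$. As $L\to\infty$, the coefficients converge to constants, uniformly outside any neighborhood of the origin, and $d(x)\to|x|$ locally uniformly.

The operators $\cT$ and $\Delta_\gm$ have the form $\varrho^{-1}\pa_j\varrho a^{jk}\pa_k$ on $\R^l$, with $\varrho\simeq1$ and $(a^{jk})\simeq I$. We use the following classical facts about the heat kernel $H_\tau$ of such an operator, relative to $\varrho\,dx$ \cite{Ar,Dav,SC,St}. It is locally H\"older continuous, and
\begin{equation}\label{aron}
\tau^{-l/2}e^{-C|x-y|^2/\tau}\les H_\tau(x,y)\les\tau^{-l/2}e^{-c|x-y|^2/\tau},
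\end{equation}
with constants depending only on the ellipticity bounds. If $d$ is the distance of the metric $(a^{jk})^{-1}$, then for every $\delta\in(0,1)$,
\begin{equation}\label{dav}
\int H_\tau(x,y)e^{(1-\delta)d(x,y)^2/(4\tau)}\varrho(y)dy\le C_\delta .
\end{equation}
This bound is invariant under rescaling. By compactness and uniqueness for the Euclidean heat equation, if $\varrho$ tends to a constant and $(a^{jk})\to I$ almost everywhere, with uniform bounds, then $H_\tau$ converges locally uniformly to the corresponding Gaussian.

\begin{lem}\label{lem-heat}
Let $H^i$ be the heat kernel of $\cT$ or $\Delta_\gm$, rescaled by $L_i\to\infty$. If $\tau_i\to0$, $x_i\to x$ and $y_i\to y\ne x$, then
\[
\liminf_{i\to\infty}4\tau_i\ln H^i_{\tau_i}(x_i,y_i)\ge-|x-y|^2 .
\]
\end{lem}

\begin{proof}
We use the standard chain argument. Fix $K\ge1$ and $\delta>0$. Divide the segment from $x_i$ to $y_i$ into $J=\lceil|x_i-y_i|^2/(K^2\tau_i)\rceil$ equal parts, and let $h=\tau_i/J$. Place a ball of radius $\sqrt h$ at each division point. Points of consecutive balls are at most $(K+2)\sqrt h$ apart.

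Consider a step starting outside $B_\delta$. After translation and dilation by $\sqrt h$, the coefficients converge to constants. So for large $i$, uniformly in such steps, $H^i_h\ge ch^{-l/2}e^{-(K+2)^2/4}$ between the two balls, with $c$ independent of $K$. There are $O(\delta J)$ other steps, and for these we use \eqref{aron}. The semigroup property gives
\[
\ln H^i_{\tau_i}(x_i,y_i)\ge-J\big((K+2)^2/4+C+C\delta K^2\big).
\]
Since $J\tau_i\to|x-y|^2/K^2$, it remains to let $\delta\to0$ and $K\to\infty$.
\end{proof}

Let $D=\sqrt{-\Delta_\gm}$ and $[G]=\sup_{\xi\ge0}\<\xi\>^{2n}|G(\xi)|$. The kernel of $\<D\>^{-n}=c\int_0^\infty e^{-\tau}\tau^{n/2-1}e^{\tau\Delta_\gm}d\tau$ is bounded in $L^\infty_xL^2_y$, by \eqref{aron}. Therefore, uniformly under rescaling,
\begin{equation}\label{fc}
\|G(D)\|_{L^2\to L^\infty}+\|G(D)\|_{L^1\to L^\infty}\les[G].
\end{equation}
As $L\to\infty$, that kernel converges in $L^2_y$ to the Euclidean one, locally uniformly in $x$. The heat semigroups converge strongly in $L^2$. By the Stone--Weierstrass theorem, so do all continuous functions of $D$ which vanish at infinity. Consequently, if $G$ is continuous, $[G]<\infty$, $[G_L-G]\to0$ and $f\in L^2$, then
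\begin{equation}\label{conv}
G_L(D)f\to G(\sqrt{-\Delta})f\quad\text{locally uniformly as }L\to\infty,
\end{equation}
where $D$ is rescaled by $L$ and $\Delta$ is the Euclidean Laplacian.

\subsection{Absence of radiation}
Let $\sC(t',t,\xi)$ and $\sS(t',t,\xi)$ solve $y''+by'+\xi^2y=0$ for $t'\ge t$, with data $(1,0)$ and $(0,1)$ at $t'=t$. The energy $(y')^2+\xi^2y^2$ changes at most by the factor $e^{2\|b\|_{L^1}}$. Hence
\[
|\sC|+|\pa_{t'}\sS|\les1,\qquad|\pa_{t'}\sC|\les\xi,\qquad|\sS|\les\min(t'-t,1/\xi).
\]
By the finite speed of propagation, the kernels of $\sC(t',t,D)$ and $\sS(t',t,D)$ are supported in $d(x,y)\le t'-t$. Let $\mathcal H=\bigcap_k\operatorname{Dom}D^k$. By \eqref{fc}, the next lemma applies to $\sC(\cdot,t,D)f$ and to $\sS(\cdot,t,D)1_{D>\delta}f$, for $f\in\mathcal H$ and $\delta>0$.

\begin{lem}\label{lem-rad}
If $Pw=0$ and $w,w_t$ are bounded in $L^2\cap L^\infty$ for large $t$, then $Q[w](\infty)=0$.
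\end{lem}

\begin{proof}
The limit exists, since $N\in L^1$. We have $p_G<p_S$ and $(p_S-1)((n-1)p_S-2)=4$. So either $c_2>0$ and $r:=q\le p_S$, or $c_1>0$ and $r:=p<p_S$. As $p_S<2+4/n$, there is $\gamma\in(0,1)$ with $n(r/2-1)<1+\gamma<r$.

In the first case, Lemma \ref{lem-M} gives $\int_T^{2T}\|u\|_{L^r}dt\les T^{1-(1+\gamma)/r}$. In the second case the same bound holds for $\int_T^{2T}\|u_t\|_{L^r}dt$, and by dyadic summation for $\sup_{t\le2T}\|u(t)\|_{L^r}$. On $\{d(x)\le2T+R\}$, the $L^{r'}$ norms of $w,w_t$ are $O(T^{n(1/2-1/r)_+})$. The first or the second form of \eqref{avg} now gives
\[
\Big|\int\theta\,Q[w]\,dt\Big|\les T^{-\frac{1+\gamma}r+n(\frac12-\frac1r)_+}\to0 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem-fast}
We have $M(T)=O(T^{-k})$ for every $k$.
\end{lem}

\begin{proof}
Choose an even $\eta\in C_0^\infty(\R)$ with $\eta\le1$, $\eta=1$ on $[-5,5]$, and vanishing moments of order less than $n$. (Correct the moments of a bump function by a small function spread over a distant interval.) Then $f(x)=\int\eta(x\cdot\omega)d\omega$ equals $1$ on $B_5$. For large $r=|x|$,
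\[
f=\frac cr\int\eta(\sigma)(1-\sigma^2/r^2)^{\frac{n-3}2}d\sigma=O(r^{-n-1}),
\]
so $f\in L^2$. Let $0\le\vartheta\in C_0^\infty(-1,1)$ be even with integral $1$, and let $\hat\vartheta(\xi)=\int\vartheta(\sigma)\cos(\sigma\xi)d\sigma$. After rescaling by a large $L$, put
\[
w_L(t)=\sC(t,0,D)\hat\vartheta(D)f .
\]
By \eqref{fc}, $|w_L|\le C$. By the finite speed of propagation, $w_L=1$ near $\Gamma\cap\{t\le1\}$. Hence $Q[1-w_L]$ vanishes at $t=0$. It also vanishes at infinity, by \eqref{zero} and Lemma \ref{lem-rad}. Thus
\begin{equation}\label{orth}
\iint mN(1-w_L)=0 .
\end{equation}

As $L\to\infty$, the integral form of $(my')'+m\xi^2y=0$ shows that $\sC(t,0,\xi)\to\cos t\xi$ locally uniformly. By \eqref{conv}, locally uniformly in $(t,x)$,
\[
w_L\to w_\infty=\int(\eta*\vartheta)(t+x\cdot\omega)d\omega\le1 .
\]
The measure of $\{\omega:t+x\cdot\omega\in\supp(\eta*\vartheta)\}$ tends to $0$ as $t\to\infty$, uniformly in $x$. So there is $a>1$ with $w_\infty\le1/4$ for $t\ge a$.

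Fix $K>a$, split \eqref{orth} at $t=1,a,K$, and return to the original variables. We obtain
\[
M(aL)\le o(1)M(L)+CM(KL)\qquad(L\to\infty),
\]
with $C$ independent of $K$. By Lemma \ref{lem-M}, $X(L)=\sup_{T\ge L}T^{1/2}M(T)$ is finite, and
\[
X(aL)\le o(1)X(L)+C(a/K)^{1/2}X(aL).
\]
For large $K$ this gives $X(aL)\le o(1)X(L)$, and the lemma follows by iteration.
\end{proof}

Now apply Lemma \ref{lem-rad} and \eqref{Q} to the two solutions mentioned before that lemma. We may let $\delta\to0$, because $\iint\<t\>N<\infty$ and $0$ is not an eigenvalue of $D$. We obtain, as identities between functionals on $\mathcal H$,
\begin{equation}\label{adv}
(mu)(t)=\int_t^\infty\!\sS(t',t,D)(mN)(t')dt',\quad(mu_t)(t)=-\int_t^\infty\!\sC(t',t,D)(mN)(t')dt' .
\end{equation}

\subsection{Compact support of $N$}
Suppose that $N$ does not have compact support. Let $v=t+d(x)$ and $\tilde M(\sigma)=\iint_{v\ge\sigma}mN$. This function is continuous and positive. It decays faster than any power, by \eqref{fsp} and Lemma \ref{lem-fast}. For a large integer $k$, let $L_k$ maximize $\sigma^k\tilde M(\sigma)$. Since $L_k^k\tilde M(0)\ge\sigma^k\tilde M(\sigma)$ for every $\sigma$, we have $L_k\to\infty$.

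Rescale by $L_k$, and multiply $u$ and $N$ by a positive constant, so that
\begin{equation}\label{peak}
\tilde M(1)=1,\qquad\tilde M(\sigma)\le\sigma^{-k}\quad(\sigma>0).
\end{equation}
We shall use only \eqref{fsp}, \eqref{adv}, \eqref{peak} and $Pu=N\ge0$. All limits are taken as $k\to\infty$.

\emph{Step 1. Pointwise bounds.} Let $\tilde u=e^{\Delta_\gm/k^2}u$ and $\tilde N=e^{\Delta_\gm/k^2}N\ge0$. As in \cite{CGT}, we write
\[
e^{-\xi^2/k^2}=\frac k{\sqrt{4\pi}}\int e^{-k^2\sigma^2/4}\cos(\sigma\xi)d\sigma=G_0(\xi)+G_1(\xi),
\]
where $G_0$ is obtained by smoothly cutting off the integral to $|\sigma|\le k^{-1/4}$. Then $[G_0]\les k^{2n}$ and $[G_1]\les e^{-ck^{3/2}}$, and the kernel of $G_0(D)$ is supported in $d(x,y)\le k^{-1/4}$.

Put $U_i=G_i(D)u$, so that $\tilde u=U_0+U_1$, and let $1/4\le t\le2$. By \eqref{fsp}, $U_0$ is supported in $d(x)\le t+o(1)$. In \eqref{adv}, only points with $v(t',x')\ge v(t,x)-k^{-1/4}$ contribute to $U_0(t,x)$ and $\pa_tU_0(t,x)$. Thus \eqref{fc} and \eqref{peak} give
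\begin{equation}\label{U}
|U_0|+|\pa_tU_0|\le e^{o(k)}v^{-k},\qquad|U_1|+|\pa_tU_1|\les4^ke^{-ck^{3/2}} .
\end{equation}

\emph{Step 2. A mean value identity.} By \eqref{peak}, the measure $mN$ gives mass at least $1/2$ to the set $\{1\le v\le1+1/k\}$. So some ball of radius $1/k$ meeting this set has mass $\gtrsim k^{-n-1}$. Along a subsequence, these balls converge to a point $(t_*,x_*)$ with $t_*+|x_*|=1$ and $|x_*|\le t_*$. Set
\[
t_0=1.03,\qquad y=0.51\,x_*/|x_*|,\qquad A=0.27/k,
\]
with an arbitrary direction for $y$ if $x_*=0$. Take a cutoff $0\le\chi(t)\le1$, supported in $[0.48,1.02]$ and equal to $1$ on $[0.49,1.01]$, with $\chi'$ and $(m\chi')'$ bounded uniformly in $k$. Then
\[
P(\chi\tilde u)=\chi\tilde N+E,\qquad E=2\chi'\tilde u_t+m^{-1}(m\chi')'\tilde u .
\]
For $0\le\tau\le A$, consider the positive functionals
\[
\mathcal I_\tau f=\big(e^{(A-\tau)\cT}e^{\tau\Delta_\gm}f\big)(t_0,y).
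\]
We have $\pa_\tau\mathcal I_\tau(\chi\tilde u)=-\mathcal I_\tau P(\chi\tilde u)$. Also $\mathcal I_A(\chi\tilde u)=0$, because $\chi(t_0)=0$. Hence
\begin{equation}\label{mv}
\int_0^A\mathcal I_\tau(\chi\tilde N)d\tau=\mathcal I_0(\chi\tilde u)-\int_0^A\mathcal I_\tau E\,d\tau .
\end{equation}

\emph{Step 3. The left side.} The numbers $a_1=t_0-t_*$ and $a_2=|y-x_*|$ are positive, and $a_1+a_2=0.54$. Keep only the mass in the ball of Step 2, where $\chi=1$, and only those $\tau$ within $k^{-2}$ of $Aa_2/(a_1+a_2)$. For such $\tau$,
\[
\frac{a_1^2}{4(A-\tau)}+\frac{a_2^2}{4(\tau+k^{-2})}=\frac{(a_1+a_2)^2}{4A}+o(k)=0.27k+o(k).
\]
By Lemma \ref{lem-heat}, applied to both heat kernels, the left side of \eqref{mv} is at least $e^{-0.27k-o(k)}$.

\emph{Step 4. The right side.} By \eqref{U}, the contribution of $U_1$ is $O(4^ke^{-ck^{3/2}})$. Consider $U_0$. For any real $d_1,d_2$ we have $\frac{d_1^2}{A-\tau}+\frac{d_2^2}\tau\ge\frac{(d_1+d_2)^2}A$. So \eqref{dav} gives
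\[
|\mathcal I_\tau f|\le C_\delta\sup_{t,x}|f(t,x)|\exp\Big(-(1-\delta)\frac{(|t-t_0|+d(x,y))^2}{4A}\Big),
\]
where only $x=y$ is needed if $\tau=0$. Moreover $|t-t_0|+d(x,y)\ge|1.54-v|-o(1)$.

On the support of $\chi U_0$ we have $0.48\le v\le3$ and $d(x)\le t+o(1)$. The points which contribute to the right side of \eqref{mv} satisfy $t\le0.49$, or $t\ge1.01$, or $x=y$. They have, respectively, $v\le0.98+o(1)$, $v\ge1.01$, or $v\ge1.02-o(1)$. By \eqref{U}, the contribution of $U_0$ is therefore at most $C_\delta e^{k(W_*+C\delta+o(1))}$, where
\[
W(v)=-\frac{(1.54-v)^2}{1.08}-\ln v,\qquad W_*=\max\{W(v):0.48\le v\le3,\ |v-1|\ge0.01\}.
\]
Now
\[
W'(v)=\frac{(1-v)(v-0.54)}{0.54\,v},\qquad W(0.48)<-0.3,\qquad W(1)=-0.27 .
\]
Hence $W_*<-0.27$. For small $\delta$ and large $k$, this contradicts Step 3. So $N$ has compact support.

\subsection{Proof of Theorem \ref{thm2}}
We have shown that $N=0$ for $t\ge T_*$, for some $T_*$. By \eqref{adv}, $u=0$ for $t\ge T_*$. If $c_1u_t$ and $c_2u$ are locally bounded, then $N$ is bounded with compact support, and $N\les c_1|u_t|+c_2|u|$. By \eqref{adv}, for $0\le t\le T_*$,
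\[
\|u(t)\|_{L^2}+\|u_t(t)\|_{L^2}\les\int_t^{T_*}\|N\|_{L^2}dt'\les\int_t^{T_*}\big(\|u\|_{L^2}+\|u_t\|_{L^2}\big)dt' .
\]
Gronwall's inequality gives $u\equiv0$. \qed

\end{document}
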